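\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{ithm}{Theorem}
\newtheorem*{icor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caD}{{\mathcal D}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\unit}{{\mathbb I}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\Mat}{{\mathrm M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{A variational proof of the invariance of the reflection $\bbZ_2$-index for quantum spin chains}
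\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata defined a $\bbZ_2$-index for reflection symmetric spin chains with a unique gapped ground state, and proved that it is constant along $C^1$-paths of such models. Her proof constructs the quasi-adiabatic automorphism of the path and factorizes it across the origin. We give a short proof which needs neither step. Two copies of the chain consist of four half chains, and these can be joined in pairs in three ways. The index is the sign of the product of the overlaps of the three resulting ground states. This product is never zero. Since the three Hamiltonians differ by local terms, the variational principle shows that it is continuous along the path. The argument requires only a continuous path and a gap in the bulk. We also give short proofs of Ogata's descriptions of the index by the modular conjugation and for matrix product states.
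\end{abstract}

\section{Introduction}
Two gapped Hamiltonians with a common symmetry lie in the same symmetry protected topological phase, in the sense of Gu and Wen \cite{GW}, if one can be deformed into the other while both the gap and the symmetry are kept. To separate phases, one looks for a discrete quantity that no such deformation can change. Defining a candidate is often easier than proving its stability, because the ground states of an infinite chain along a path generally live in inequivalent representations.

For matrix product states with reflection symmetry, Pollmann, Turner, Berg, and Oshikawa found such a quantity, with values $\pm1$ \cite{PTBO}. Tasaki treated general gapped ground states under an additional $U(1)$ symmetry \cite{Tas1}; see \cite{Tas2} for recent developments. His index is the sign of the expectation value of a twist operator, and a variational estimate shows that this sign is stable.

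Ogata solved the problem with reflection as the only symmetry \cite{O2}. She defined an index for all reflection invariant pure states with the split property, identified it with that of \cite{PTBO} on matrix product states, and proved its invariance in the $C^1$-classification. The invariance proof follows her work on time reversal \cite{O1}. The ground states are first connected by the quasi-adiabatic automorphism of \cite{BMNS}. Lieb--Robinson estimates then show that this automorphism is a product of two half-chain automorphisms, up to an inner one. Moon and Ogata replaced the finite volume gap assumed there by a bulk gap and a smoothness condition on the states \cite{MO}. These are the proofs of the general statement known to us, and both rest on constructing and factorizing that automorphism. In this paper we give a variational proof in which no map between the ground states is constructed.

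We first fix notation; see \cite{BR} for background. Inner products are linear in the second variable. Let $\caA=\bigotimes_{\bbZ}\Mat_d$ be the quasi-local algebra of the chain, $\caA_X$ the subalgebra of $X\subset\bbZ$, and $\caA_\loc$ the union of the $\caA_X$ with $X$ finite. Put $\caA_R=\caA_{[0,\infty)}$, $\caA_L=\caA_{(-\infty,-1]}$, and $\Lambda_n=[-n,n]\cap\bbZ$. The reflection $\gamma$ is the automorphism that moves the observables at each site $j$ to the site $-j-1$. We always fold the chain at the origin, by identifying $x\otimes y\in\caA_R\otimes\caA_R$ with $\gamma(x)y\in\caA$. Thus
\[
\caA=\caA_R\otimes\caA_R,\qquad \gamma(x\otimes y)=y\otimes x .
\]

A reflection invariant pure split state $\omega$ is given by a vector $\Omega\in\caK\otimes\caK$, where $\caK$ carries an irreducible representation of $\caA_R$. This vector is either symmetric or antisymmetric, and the sign is Ogata's index $\sigma_\omega$ (Section \ref{indexsec}). Gapped ground states are split by a theorem of Matsui \cite{M}, so the index is defined for those which are reflection invariant. Our result is the following.

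\begin{ithm}[See Theorem \ref{main}]
Let $\Phi(s)$, $s\in[0,1]$, be reflection invariant interactions of uniformly finite range, each term of which is continuous in $s$. Let $\omega_s$ be a weak$^*$-continuous path of reflection invariant ground states of $\Phi(s)$ with a uniform gap in the bulk. Then $\sigma_{\omega_s}$ is independent of $s$.
\end{ithm}

\begin{icor}[Theorem 3.6 of \cite{O2}; see Theorem \ref{c1t}]
The index is constant along every $C^1$-path of reflection invariant gapped interactions that satisfies Ogata's Condition B.
\end{icor}

Here is the idea. Let $U$ permute the last three factors of $\caK^{\otimes4}$ cyclically, and set $\Psi_j=U^j(\Omega\otimes\Omega)$. These vectors correspond to the three ways of joining four half chains in pairs. If $\rho$ is the density matrix of a half chain, then
\begin{equation}\label{intro}
\ip{\Psi_0}{\Psi_1}\ip{\Psi_1}{\Psi_2}\ip{\Psi_2}{\Psi_0}=\sigma_\omega(\Tr\rho^2)^3\neq0 .
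\end{equation}
Each $\Psi_j$ is the gapped ground state of a Hamiltonian, and the three Hamiltonians differ only in the terms crossing the origin. At a given value of $s$, approximate $\Psi_1$ and $\Psi_2$ by local operators applied to $\Psi_0$. The energies of these trial vectors are local expectation values, so they remain small for nearby $s$. By the gap, the same operators then work for nearby $s$. Hence \eqref{intro} is continuous in $s$, and its sign cannot change.

The invariance proof consists of Lemma \ref{triple}, Lemma \ref{energy}, and the paragraphs that follow the latter. Apart from textbook facts, its only input is Matsui's theorem. That theorem, whose proof does use Lieb--Robinson bounds, is needed here and in \cite{O2} for the index of a Hamiltonian to be defined at all. We apply it to one state at a time and take no estimate from it. We do not obtain the automorphic equivalence of the ground states, which is an intermediate step in \cite{O2}.

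No result of \cite{O1,O2} is assumed. We also prove the other theorems of \cite{O2} on the index: its existence and its invariance under decomposable automorphisms (Section \ref{indexsec}), its relation to the modular conjugation (Section \ref{modsec}), and its agreement with the index of \cite{PTBO} (Section \ref{mpssec}). The last two sections are not needed for the invariance.

Several ingredients have a history. The part of Section \ref{indexsec} up to Theorem \ref{auto} is a condensed form of Ogata's construction. The left side of \eqref{intro} is a Bargmann invariant \cite{B}, and computing $\Tr\rho^2$ by swapping two copies is standard \cite{E}. For matrix product states, the number $\pm\Tr\rho^2$ is the partial reflection order parameter of Pollmann and Turner \cite{PT}. Permutations of copies have been used for invariants of two-dimensional phases, for example in \cite{S,SLV}. The strategy of following a nonzero real number along the path with a variational estimate is Tasaki's \cite{Tas1}. What we add is the use of the three pairings, which makes this strategy work without a continuous symmetry.

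\section{The $\bbZ_2$-index of a split state and the three pairings}\label{indexsec}

\begin{defn}
A pure state $\omega$ on $\caA$ is \emph{split} if the GNS representation of $\omega|_{\caA_R}$ generates a type I factor. A \emph{split triple} of a state $\omega$ is a triple $(\caK,\pi,\Omega)$, where $\pi$ is an irreducible representation of $\caA_R$ on $\caK$ and $\Omega\in\caK\otimes\caK$ is a unit vector, such that
\[
\omega(A)=\ip{\Omega}{\pi^{\otimes2}(A)\Omega},\qquad A\in\caA .
\]
\end{defn}

Every $\pi^{\otimes n}$ is an irreducible representation of $\caA_R^{\otimes n}$. In particular, a split triple provides a GNS triple of $\omega$.

\begin{lem}\label{exist}
A reflection invariant state $\omega$ is pure and split if and only if it has a split triple. For two split triples $(\caK,\pi,\Omega)$ and $(\tilde\caK,\tilde\pi,\tilde\Omega)$ of $\omega$, there is a unitary $V:\caK\to\tilde\caK$ with $\tilde\pi=\Ad(V)\circ\pi$ and $(V\otimes V)\Omega=\tilde\Omega$.
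\end{lem}

\begin{proof}
We use twice that two irreducible representations are equivalent if they have equivalent multiples. This is Schur's lemma, applied to a nonzero matrix entry of the intertwining unitary.

Let $\omega$ be pure, with GNS triple $(\caH,\hat\pi,\Omega)$, and put $\caM=\hat\pi(\caA_R)''$. The center of $\caM$ commutes with $\hat\pi(\caA_L)$ and $\hat\pi(\caA_R)$, so $\caM$ is a factor. It is therefore isomorphic to its restriction to $\overline{\caM\Omega}$, which is the GNS algebra of $\omega|_{\caA_R}$. Thus $\omega$ is split exactly when $\caM$ is of type I.

A state with a split triple is pure and has $\caM=\unit\otimes B(\caK)$, so it is split. Conversely, if $\caM$ is of type I, we can write $\caH=\caK'\otimes\caK$ with $\caM=\unit\otimes B(\caK)$. As $\hat\pi(\caA_L)\subset\caM'$, we get $\hat\pi=\pi'\otimes\pi$. Both factors are irreducible because $\hat\pi$ is. The unitary
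\begin{equation}\label{Gamma}
\Gamma_\omega:\hat\pi(A)\Omega\longmapsto\hat\pi(\gamma(A))\Omega
\end{equation}
intertwines $\pi'\otimes\unit$ with $\unit\otimes\pi$. Hence $\pi'$ is equivalent to $\pi$, and we may take $\pi'=\pi$.

Given two split triples, uniqueness of the GNS representation shows that $\unit\otimes\pi$ and $\unit\otimes\tilde\pi$ are equivalent. So $\tilde\pi=\Ad(V)\circ\pi$ for a unitary $V$. The vectors $(V\otimes V)\Omega$ and $\tilde\Omega$ define the same state in an irreducible representation. They differ by a phase, which we absorb into $V$.
\end{proof}

Let $F(\xi\otimes\eta)=\eta\otimes\xi$ be the flip on $\caK\otimes\caK$. It implements $\gamma$ in the representation $\pi^{\otimes2}$.

\begin{thm}\label{sign}
Let $\omega$ be a reflection invariant pure split state. There is a sign $\sigma_\omega=\pm1$ such that $F\Omega=\sigma_\omega\Omega$ and $\Gamma_\omega=\sigma_\omega F$ for every split triple of $\omega$.
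\end{thm}

\begin{proof}
The vector $F\Omega$ defines the state $\omega\circ\gamma=\omega$, so it is a multiple of $\Omega$. The multiple is $\pm1$ because $F^2=\unit$. It is the same for all split triples by Lemma \ref{exist}, since $V\otimes V$ intertwines the flips. Finally, $\sigma_\omega F$ implements $\gamma$ and fixes $\Omega$, so it is the operator \eqref{Gamma}.
\end{proof}

The equation $\Gamma_\omega=\sigma_\omega F$ is the definition of the $\bbZ_2$-index in \cite[Definition 2.7]{O2}. The next statement is \cite[Theorem 2.9]{O2} in the folded notation.

\begin{thm}\label{auto}
Let $\alpha=(\alpha_R\otimes\alpha_R)\circ\Ad(W)$, where $\alpha_R$ is an automorphism of $\caA_R$ and $W\in\caA$ is a unitary with $\gamma(W)=W$. If $\omega$ is a reflection invariant pure split state, then so is $\omega\circ\alpha$, and $\sigma_{\omega\circ\alpha}=\sigma_\omega$.
\end{thm}

\begin{proof}
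Since $\alpha$ commutes with $\gamma$, the state $\omega\circ\alpha$ is reflection invariant. Let $(\caK,\pi,\Omega)$ be a split triple of $\omega$. With $\pi_1=\pi\circ\alpha_R$ and $\Omega_1=\pi_1^{\otimes2}(W^*)\Omega$, the triple $(\caK,\pi_1,\Omega_1)$ is a split triple of $\omega\circ\alpha$. We have
$F\Omega_1=\pi_1^{\otimes2}(\gamma(W^*))F\Omega=\sigma_\omega\Omega_1$.
\end{proof}

We now express the index through two copies of the state. Fix a split triple of $\omega$ and a Schmidt decomposition, and let $\rho$ be the density matrix of the right half:
\begin{equation}\label{schmidt}
\Omega=\sum_k\sqrt{\lambda_k}\,\xi_k\otimes\zeta_k,\qquad
\rho=\sum_k\lambda_k\kb{\zeta_k}{\zeta_k},\qquad \lambda_k>0 .
\end{equation}
Let $S_{ij}$ exchange the $i$-th and $j$-th factors of $\caK^{\otimes4}$, and put
\[
\Psi=\Omega\otimes\Omega,\qquad U=S_{24}S_{34},\qquad
P_j=\kb{U^j\Psi}{U^j\Psi}\quad(j=0,1,2).
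\]
The unitary $U$ is a cyclic permutation of three factors, so $U^3=\unit$.

\begin{lem}\label{triple}
For a reflection invariant pure split state $\omega$, we have
\[
\ip{\Psi}{P_1P_2\Psi}=\sigma_\omega(\Tr\rho^2)^3 .
\]
In particular, this number is real and nonzero, and its sign is $\sigma_\omega$.
\end{lem}

\begin{proof}
From \eqref{schmidt} we get $\ip{\Psi}{S_{24}\Psi}=\sum_{k,l}\lambda_k\lambda_l|\ip{\zeta_k}{\zeta_l}|^2=\Tr\rho^2$. As $S_{34}\Psi=\sigma_\omega\Psi$, it follows that $\ip{\Psi}{U\Psi}=\sigma_\omega\Tr\rho^2$. Now $U^3=\unit$ gives
\[
\ip{\Psi}{P_1P_2\Psi}
=\ip{\Psi}{U\Psi}\ip{U\Psi}{U^2\Psi}\ip{U^2\Psi}{U^3\Psi}
=\ip{\Psi}{U\Psi}^3 .\qedhere
\]
\end{proof}

\section{Classification of reflection symmetric gapped Hamiltonians}\label{classsec}

An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\caA_X$ to each finite $X\subset\bbZ$. It has range at most $M$ if $\Phi(X)=0$ whenever the diameter of $X$ exceeds $M$. We write $\caB_f$ for the set of interactions of finite range with $\sup_X\|\Phi(X)\|<\infty$. We call $\Phi$ reflection invariant if $\gamma(\Phi(X))=\Phi(-X-1)$ for all $X$. For $\Phi\in\caB_f$ and $A\in\caA_\loc$, the sum
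\[
L_\Phi(A)=\sum_X[\Phi(X),A]
\]
is finite. A state $\omega$ is a \emph{ground state} of $\Phi$ if $\omega(A^*L_\Phi(A))\ge0$ for all $A\in\caA_\loc$. Let $(\caH,\hat\pi,\Omega)$ be the GNS triple of such a state. We use three textbook facts.
\begin{enumerate}
\item[(F1)] The closure $\delta$ of $iL_\Phi$ generates a strongly continuous group $\tau_t$ of automorphisms of $\caA$ \cite[Theorem 6.2.4]{BR}. In particular, the ground state inequality extends to the domain $D(\delta)$.
\item[(F2)] There is a self-adjoint $h\ge0$, the \emph{bulk Hamiltonian}, with $e^{ith}\hat\pi(A)\Omega=\hat\pi(\tau_t(A))\Omega$ and $e^{ith}\in\hat\pi(\caA)''$ \cite[Proposition 5.3.19]{BR}.
\item[(F3)] For self-adjoint $b\in\caA$, the unitaries $e^{it(h-\hat\pi(b))}$ implement the automorphism group generated by $\delta-i[b,\,\cdot\,]$ \cite[Proposition 5.4.1, Corollary 5.4.2]{BR}.
\end{enumerate}
The subspace $\hat\pi(D(\delta))\Omega$ of the domain of $h$ is dense in $\caH$ and invariant under $e^{ith}$, so it is a core for $h$. Together with (F1), this shows that
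\begin{equation}\label{core}
\hat\pi(\caA_\loc)\Omega\ \text{ is a core for }h,
\quad\text{and}\quad h\hat\pi(A)\Omega=\hat\pi(L_\Phi(A))\Omega\quad(A\in\caA_\loc).
\end{equation}

\begin{defn}\label{gapdef}
Let $g>0$. A state $\omega$ is a \emph{ground state of $\Phi$ with gap $g$} if
\begin{equation}\label{gap}
\omega(A^*L_\Phi(A))\ge g\big(\omega(A^*A)-|\omega(A)|^2\big),\qquad A\in\caA_\loc .
\end{equation}
\end{defn}

By \eqref{core}, this says that $\ker h=\bbC\Omega$ and that the rest of the spectrum of $h$ lies in $[g,\infty)$. Such a state is pure. Indeed, any $x\in\hat\pi(\caA)'$ commutes with $e^{ith}$, so $x\Omega\in\bbC\Omega$, and $x$ is a scalar because $\Omega$ is cyclic.

\begin{thm}[Matsui {\cite[Theorem 1.5, Corollary 1.6]{M}}]\label{matsui}
If $\Phi\in\caB_f$ and $g>0$, then every ground state of $\Phi$ with gap $g$ is split.
\end{thm}

So $\sigma_\omega$ is defined whenever such a state is reflection invariant. We can now state the main theorem.

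\begin{thm}\label{main}
Let $\Phi(s)\in\caB_f$, $s\in[0,1]$, be reflection invariant interactions with a common bound on their ranges, such that $s\mapsto\Phi(X;s)$ is continuous for each $X$. Let $g>0$, and for each $s$ let $\omega_s$ be a reflection invariant ground state of $\Phi(s)$ with gap $g$. Suppose that $s\mapsto\omega_s(A)$ is continuous for each $A\in\caA_\loc$. Then $\sigma_{\omega_s}$ does not depend on $s$.
\end{thm}

We first consider a single interaction $\Phi$. The algebra $\caD=\caA\otimes\caA=\caA_R^{\otimes4}$ of two copies is itself a spin chain, with $\Mat_d\otimes\Mat_d$ at each site. Give it the interaction
\[
\tilde\Phi(X)=\Phi(X)\otimes\unit+\unit\otimes\Phi(X).
\]
Let $b\in\caD_\loc$ be the sum of the $\tilde\Phi(X)$ over those $X$ that meet both $(-\infty,-1]$ and $[0,\infty)$. Let $c$ be the automorphism of $\caD$ that permutes the four factors as $U$ does. It preserves $\caD_\loc$ and does not depend on any state. For a state $\omega$ on $\caA$, put $\varphi=\omega\otimes\omega$ and
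\begin{equation}\label{Edef}
E_j(A)=\varphi\Big(A^*L_{\tilde\Phi}(A)+A^*\big(c^j(b)-b\big)A\Big),
\qquad A\in\caD_\loc,\quad j=1,2 .
\end{equation}
The next lemma shows that $E_j$ is the energy functional of the $j$-th pairing.

\begin{lem}\label{energy}
Let $\Phi\in\caB_f$ be reflection invariant, and let $\omega$ be a reflection invariant ground state of $\Phi$ with gap $g$. Take a split triple $(\caK,\pi,\Omega)$ of $\omega$, put $\Pi=\pi^{\otimes4}$, and let $\Psi$, $P_j$ be as in Lemma \ref{triple}. Then for $j=1,2$:
\begin{enumerate}
\item $E_j(A)\ge g\|(\unit-P_j)\Pi(A)\Psi\|^2$ for all $A\in\caD_\loc$;
\item $\inf\{E_j(A)\mid A\in\caD_\loc,\ \varphi(A^*A)=1\}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the bulk Hamiltonian of $\omega$, and define $H$ by $e^{itH}=e^{ith}\otimes e^{ith}$. By the spectral theorem,
\begin{equation}\label{Hgap}
H\Psi=0,\qquad H\ge g(\unit-P_0).
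\end{equation}
Thus $\varphi$ is a ground state of $\tilde\Phi$, with GNS triple $(\caK^{\otimes4},\Pi,\Psi)$ and bulk Hamiltonian $H$. We may apply (F1)--(F3) and \eqref{core} to it.

The derivation $L_{\tilde\Phi}-[b,\,\cdot\,]$ has no term that couples different half chains. By reflection invariance of $\Phi$, it acts in the same way on each of the four factors of $\caA_R^{\otimes4}$. So it commutes with $c$, and by (F1) the same holds for the dynamics it generates. By (F3), this dynamics is implemented by $W_t=e^{it(H-\Pi(b))}$. Since $U$ implements $c$ and $\Pi$ is irreducible, there are scalars $z_t$ with
\[
UW_tU^*=z_tW_t .
\]
From $U^3=\unit$ we get $z_t^3=1$. As $z_t$ is continuous in $t$ and $z_0=1$, we conclude that $z_t=1$ for all $t$. Hence $U$ commutes with the self-adjoint operator $H-\Pi(b)$, and
\[
H_j:=U^jHU^{-j}=H+\Pi\big(c^j(b)-b\big).
\]
By \eqref{core}, this gives $E_j(A)=\ip{\Pi(A)\Psi}{H_j\Pi(A)\Psi}$.

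Conjugating \eqref{Hgap} by $U^j$, we obtain $H_jU^j\Psi=0$ and $H_j\ge g(\unit-P_j)$. The inequality is the first assertion. Since $H_j-H$ is bounded, $\Pi(\caD_\loc)\Psi$ is also a core for $H_j$. Approximating $U^j\Psi$ by unit vectors of this core in the graph norm proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose any split triple for each $\omega_s$, and mark the objects of Lemma \ref{energy} with a subscript $s$. By Lemma \ref{triple},
\[
f(s)=\ip{\Psi_s}{P_{1,s}P_{2,s}\Psi_s}
\]
is a nonzero real number with sign $\sigma_{\omega_s}$. It suffices to prove that $f$ is continuous.

For each $A\in\caD_\loc$, the function $\varphi_s(A)$ is continuous. So is $E_{j,s}(A)$, because the observable in \eqref{Edef} varies continuously within a fixed finite-dimensional local algebra.

Fix $s_0\in[0,1]$ and $\varepsilon>0$. By part 2 of Lemma \ref{energy}, there are $A_1,A_2\in\caD_\loc$ such that
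\begin{equation}\label{trial}
E_{j,s}(A_j)<g\varepsilon^2\varphi_s(A_j^*A_j),\qquad j=1,2,
\end{equation}
holds at $s=s_0$. By continuity, \eqref{trial} holds on a neighborhood $N$ of $s_0$. Let $s\in N$ and $x_{j,s}=\Pi_s(A_j)\Psi_s$. Part 1 of Lemma \ref{energy} gives
\[
\|(\unit-P_{j,s})x_{j,s}\|<\varepsilon\|x_{j,s}\| .
\]
In particular $x_{j,s}\ne0$. Let $Q_{j,s}$ be the projection onto $\bbC x_{j,s}$. The distance between two rank one projections is the sine of the angle between their ranges, so $\|P_{j,s}-Q_{j,s}\|<\varepsilon$. Therefore, on $N$, the function $f$ differs by at most $2\varepsilon$ from
\[
\ip{\Psi_s}{Q_{1,s}Q_{2,s}\Psi_s}
=\frac{\varphi_s(A_1)\,\varphi_s(A_1^*A_2)\,\varphi_s(A_2^*)}
{\varphi_s(A_1^*A_1)\,\varphi_s(A_2^*A_2)} .
\]
The right side is continuous on $N$. Hence $\limsup_{s\to s_0}|f(s)-f(s_0)|\le4\varepsilon$. Since $\varepsilon$ was arbitrary, $f$ is continuous at $s_0$.
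\end{proof}

It remains to check that Ogata's paths satisfy the hypotheses of Theorem \ref{main}. Her Condition B \cite[Definition 3.4]{O2} on a path $\Phi(s)\in\caB_f$ includes the following three requirements.
\begin{enumerate}
\item[(B1)] The $\Phi(s)$ are reflection invariant, their ranges have a common bound, and each $\Phi(X;s)$ is continuous in $s$.
\item[(B2)] Each $\Phi(s)$ has exactly one ground state $\omega_s$.
\item[(B3)] There are $g>0$, $R\in\bbN$, integers $n_k\to\infty$, and self-adjoint boundary terms $Y_k(s)\in\caA_{\Lambda_{n_k}\setminus\Lambda_{n_k-R}}$ with the following property. Let $K_k(s)$ be the operator $\sum_{X\subset\Lambda_{n_k}}\Phi(X;s)+Y_k(s)$ minus its lowest eigenvalue. Then the spectrum of $K_k(s)$ lies in $[0,\varepsilon_k(s)]\cup[g,\infty)$, where $\varepsilon_k(s)\to0$ as $k\to\infty$ for each $s$.
\end{enumerate}
Here (B1) comes from items 1, 2 and 6 of that definition, (B2) is item 5, and (B3) follows from items 3 and 7. Her remaining assumptions, on differentiability and on uniform bounds, will not be used. The next lemma is a standard compactness argument; compare \cite{MO}.

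\begin{lem}\label{B}
Under {\rm(B1)} and {\rm(B2)}, the states $\omega_s$ are reflection invariant and weak$^*$-continuous in $s$. If {\rm(B3)} also holds, then each $\omega_s$ has gap $g$.
\end{lem}

\begin{proof}
The state $\omega_s\circ\gamma$ is a ground state of $\Phi(s)$, so it equals $\omega_s$. If $s_n\to s$, then $L_{\Phi(s_n)}(A)\to L_{\Phi(s)}(A)$ in norm for local $A$. So every weak$^*$ limit point of $(\omega_{s_n})$ is a ground state of $\Phi(s)$. By uniqueness and compactness, $\omega_{s_n}\to\omega_s$.

Now assume (B3), fix $s$, and drop it from the notation. Let $G_k$ be the spectral projection of $K_k$ for $[0,\varepsilon_k]$, and let $\eta_k$ be any unit vectors with $G_k\eta_k=\eta_k$. For local $A$ and large $k$, we have $L_\Phi(A)=[K_k,A]$. Since $\|K_k\eta_k\|\le\varepsilon_k$,
\begin{equation}\label{finite}
\ip{\eta_k}{A^*L_\Phi(A)\eta_k}=\ip{A\eta_k}{K_kA\eta_k}+o(1).
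\end{equation}
Extend the vector states of the $\eta_k$ to $\caA$ in any way. By \eqref{finite} and $K_k\ge0$, all their limit points are ground states, so they converge to $\omega$.

This holds for every choice of the $\eta_k$. Therefore $\|G_k(A-\omega(A))G_k\|\to0$ for self-adjoint local $A$, and by linearity for all local $A$. In particular $\|G_kA\eta_k\|\to|\omega(A)|$. As $K_k\ge g(\unit-G_k)$, the limit of \eqref{finite} gives
\[
\omega(A^*L_\Phi(A))\ge g\lim_k\big(\|A\eta_k\|^2-\|G_kA\eta_k\|^2\big)
=g\big(\omega(A^*A)-|\omega(A)|^2\big).\qedhere
\]
\end{proof}

Lemma \ref{B} and Theorem \ref{main} together yield Ogata's invariance theorem.

\begin{thm}\label{c1t}
If a path $\Phi(s)\in\caB_f$ satisfies {\rm(B1)--(B3)}, and in particular if it is a $C^1$-path satisfying Condition B, then the index of its ground state is the same for all $s\in[0,1]$.
\end{thm}

\begin{rem}
The bulk version \cite[Theorem 1.5]{MO} follows as well, without its smoothness assumptions. There (B3) is replaced by the absence of spectrum of $h$ in a fixed interval $(0,g)$. A unique ground state is pure \cite[Theorem 5.3.37]{BR}, and every unit vector in $\ker h$ defines a ground state. So $\ker h=\bbC\Omega$, and \eqref{gap} holds.
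\end{rem}

\section{The $\bbZ_2$-index from the modular conjugation}\label{modsec}

To a vector $\Omega\in\caK\otimes\caK$ we associate the anti-linear operator $T$ on $\caK$ defined by
\begin{equation}\label{T}
\ip{\xi}{T\eta}=\ip{\xi\otimes\eta}{\Omega}.
\end{equation}
The adjoint of an anti-linear operator is given by $\ip{\xi}{T^*\eta}=\ip{\eta}{T\xi}$. Thus $F\Omega$ corresponds to $T^*$, and $(x\otimes y)\Omega$ corresponds to $xTy^*$.

In the notation of \eqref{schmidt}, the polar decomposition of $T$ is $T=\theta\rho^{1/2}$. Here $\theta$ is the anti-linear partial isometry with $\theta\zeta_k=\xi_k$ whose initial space is the support $\caK_0$ of $\rho$.

\begin{thm}\label{modular}
Let $(\caK,\pi,\Omega)$ be a split triple of a reflection invariant state $\omega$. Then $\theta$ restricts to an anti-unitary on $\caK_0$, and $\theta^2=\sigma_\omega\unit$ there. The vector $\Omega$ is cyclic and separating for $\unit\otimes B(\caK_0)$ on $\caK_0\otimes\caK_0$, and its modular conjugation $J$ satisfies
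\begin{equation}\label{J}
J(\unit\otimes x)J=\theta x\theta^*\otimes\unit,\qquad x\in B(\caK_0).
\end{equation}
\end{thm}

\begin{proof}
The relation $F\Omega=\sigma_\omega\Omega$ reads $T^*=\sigma_\omega T$. The partial isometry in the polar decomposition of $T^*$ is $\theta^*$, so $\theta^*=\sigma_\omega\theta$. Hence the initial and final spaces of $\theta$ agree, and $\theta^2=\sigma_\omega\theta^*\theta$. This proves the first assertion. It also shows that $\{\xi_k\}$ and $\{\zeta_k\}$ are both bases of $\caK_0$, so $\Omega$ is cyclic and separating.

The Tomita operator is the closure of $(\unit\otimes x)\Omega\mapsto(\unit\otimes x^*)\Omega$. Taking $x=\kb{\zeta_l}{\zeta_k}$, we see that it maps $\xi_k\otimes\zeta_l$ to $(\lambda_l/\lambda_k)^{1/2}\xi_l\otimes\zeta_k$. These vectors span a core, since finite matrices are strong$^*$ dense in $B(\caK_0)$. Therefore $J(\xi_k\otimes\zeta_l)=\xi_l\otimes\zeta_k$. Equivalently, $J(\xi\otimes\eta)=\theta\eta\otimes\theta^*\xi$, which gives \eqref{J}.
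\end{proof}

Equation \eqref{J} determines the anti-unitary $\theta$ up to a phase, and a phase does not affect $\theta^2$. The sign $\theta^2$ is called $\kappa_\omega$ in \cite{O2}, so we have recovered the identity $\kappa_\omega=\sigma_\omega$ of \cite[Theorem 4.4]{O2}.

\section{The $\bbZ_2$-index of matrix product states}\label{mpssec}

Let $v_1,\ldots,v_d\in\Mat_k$. For a word $\mu=(\mu_1,\ldots,\mu_n)$, write $v_\mu=v_{\mu_1}\cdots v_{\mu_n}$ and $\psi_\mu=\psi_{\mu_1}\otimes\cdots\otimes\psi_{\mu_n}$, where $\{\psi_i\}$ is the standard basis of $\bbC^d$. The reversed word is $\bar\mu$. For words of equal length, put $e_{\mu,\nu}=\kb{\psi_\mu}{\psi_\nu}$.

We assume that the tuple is \emph{normalized}, $\sum_iv_iv_i^*=\unit$, and \emph{primitive}, meaning that the $v_\mu$ of length $n$ span $\Mat_k$ for all large $n$. Put $\caE(y)=\sum_iv_iyv_i^*$. There is then a unique $\caE$-invariant density matrix $\rho$, it is invertible, and $\caE^m(y)\to\Tr(\rho y)\unit$ for all $y\in\Mat_k$ \cite{SPWC}. The matrix product state generated by the tuple \cite{FNW1} is given on any $n$ consecutive sites by
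\[
\omega(e_{\mu,\nu})=\Tr(\rho\,v_\mu v_\nu^*).
\]
If another normalized primitive tuple $(w_i)$ generates the same state, then $v_i=a\,u^*w_iu$ for a unitary $u$ and a phase $a$ \cite{FNW2}.

We recall the construction of \cite{PTBO}, in the form used in \cite{O2}. Suppose that $\omega$ is reflection invariant. Let $C$ be complex conjugation in an eigenbasis of $\rho$, and put $w_i=\rho^{-1/2}Cv_i^*C\rho^{1/2}$. This tuple is normalized and primitive, its invariant density matrix is $\rho$, and $\Tr(\rho\,w_\mu w_\nu^*)=\Tr(\rho\,v_{\bar\mu}v_{\bar\nu}^*)$. So it generates $\omega\circ\gamma=\omega$, and $v_i=a\,u^*w_iu$ as above. By uniqueness of the invariant density matrix, $u$ commutes with $\rho$. The anti-unitary $\vartheta=u^*C$ therefore satisfies
\begin{equation}\label{vt}
v_i=a\,\rho^{-1/2}\vartheta v_i^*\vartheta^*\rho^{1/2},\qquad i=1,\ldots,d .
\end{equation}
The index of Pollmann, Turner, Berg, and Oshikawa is $\vartheta^2$. The following theorem shows at once that it is a well-defined sign and that it equals $\sigma_\omega$, which is \cite[Theorem 5.3]{O2}. We prove it by writing down a split triple, so no parent Hamiltonian is needed. The half-chain representation below is the usual dilation of the tuple; see \cite{FNW2,BJ}.

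\begin{thm}\label{mps}
A reflection invariant state $\omega$ generated by a normalized primitive tuple is pure and split. For any phase $a$ and anti-unitary $\vartheta$ satisfying \eqref{vt}, we have $\vartheta^2=\sigma_\omega\unit$.
\end{thm}

\begin{proof}
Embed $\caK_n=(\bbC^d)^{\otimes n}\otimes\bbC^k$ isometrically in $\caK_{n+1}$ by $\xi\otimes x\mapsto\sum_i\xi\otimes\psi_i\otimes v_i^*x$, and let $\caK$ be the inductive limit. A vector $x\in\caK_0=\bbC^k$ becomes $\sum_\mu\psi_\mu\otimes v_\mu^*x$ in $\caK_n$. The actions of $\caA_{[0,n-1]}$ on the first $n$ factors of $\caK_m$, $m\ge n$, are compatible with the embeddings. They define a representation $\pi$ of $\caA_R$ on $\caK$.

This representation is irreducible. If $Z\in\pi(\caA_R)'$, its compression to $\caK_n$ has the form $\unit\otimes y_n$, where $\|y_n\|\le\|Z\|$ and $y_n=\caE^m(y_{n+m})$ for all $m$. Letting $m\to\infty$, we see that each $y_n$ is a scalar. These scalars agree because $\caE$ is unital, so $Z$ is a scalar.

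Let $\Omega\in\caK_0\otimes\caK_0$ be the vector that corresponds to $T=\vartheta^*\rho^{1/2}$ under \eqref{T}. It is a unit vector whose right density matrix is $T^*T=\rho$. Equation \eqref{vt} says that $v_i^*T=aTv_i$, that is,
\[
(v_i^*\otimes\unit)\Omega=a(\unit\otimes v_i^*)\Omega .
\]
Iterating this, we get $(v_\mu^*\otimes v_{\mu'}^*)\Omega=a^n(\unit\otimes v_{\bar\mu\mu'}^*)\Omega$ for words $\mu,\mu'$ of length $n$. Hence, for matrix units of $\caA_{[0,n-1]}$,
\begin{align*}
\ip{\Omega}{\pi^{\otimes2}(e_{\mu,\nu}\otimes e_{\mu',\nu'})\Omega}
&=\ip{(v_\mu^*\otimes v_{\mu'}^*)\Omega}{(v_\nu^*\otimes v_{\nu'}^*)\Omega}\\
&=\Tr(\rho\,v_{\bar\mu\mu'}v_{\bar\nu\nu'}^*)
=\omega(e_{\bar\mu\mu',\bar\nu\nu'}).
\end{align*}
On the unfolded chain, $e_{\mu,\nu}\otimes e_{\mu',\nu'}$ is the matrix unit $e_{\bar\mu\mu',\bar\nu\nu'}$ of $\caA_{[-n,n-1]}$. So $(\caK,\pi,\Omega)$ is a split triple of $\omega$, and $\omega$ is pure and split by Lemma \ref{exist}. For this triple $\theta=\vartheta^*$ on $\caK_0$, and Theorem \ref{modular} gives $\vartheta^2=\sigma_\omega\unit$.
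\end{proof}

For the AKLT state \cite{AKLT}, in a suitable basis of $\bbC^3$, the $v_i$ are the Pauli matrices divided by $\sqrt3$, and $\rho=\unit/2$. Equation \eqref{vt} holds with $a=-1$ and with $\vartheta$ the time reversal of a spin $1/2$, so the index is $-1$. A translation invariant pure product state has $k=1$ and index $+1$. Hence no path as in Theorem \ref{main}, differentiable or not, joins these two states.

\end{document}
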